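\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Comm}{Comm}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title[Hall's group and periodic permutations]{A one-page proof that Hall's
universal group embeds in the commensurator of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bering and Studenmund proved, using homotopy equivalences of solenoids, that
Hall's universal locally finite group embeds in the abstract commensurator of a
nonabelian free group of finite rank. We give a short proof from the
definitions. Periodic permutations of $\Z$ act as commensurations of the free
group $\langle a,t\rangle$ by permuting the conjugates $t^iat^{-i}$, and every
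countable locally finite group is a group of periodic permutations.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{abstract commensurator} $\Comm(G)$ of a group $G$ is the group of
isomorphisms between finite-index subgroups of $G$, two being identified if they
agree on a finite-index subgroup. A group is \emph{locally finite} if its
finitely generated subgroups are finite. Hall's universal group $U$ is a
countable locally finite group that contains every countable locally finite
group \cite{Hall}. Let $F_d$ be the free group of rank $d$.

\begin{theorem}[Bering--Studenmund \cite{BS}]
Let $2\le d<\infty$. Every countable locally finite group, and in particular
Hall's universal group $U$, embeds in $\Comm(F_d)$.
\end{theorem}

\subsection*{Previous work}
The only earlier proof we know is that of \cite{BS}, which is also the source
cited for the theorem in the recent study \cite{BELRVW} of $\Comm(F_d)$. It
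rests on a theorem of \cite{BSmodels} identifying $\Comm(F_d)$ with the group of
homotopy classes of pointed self-homotopy equivalences of the solenoid over a
finite graph. Hall's group is written as the union of a tower of symmetric
groups, each acting on its own graph. Consecutive graphs are linked by
equivariant coverings and homotopy equivalences, and these maps are lifted to
homotopy equivalences of solenoids.

\subsection*{What is new}
Our contribution is a simpler proof, obtained by factoring the embedding as
\[
   U\hookrightarrow P\hookrightarrow\Comm(F_2),
\]
where $P$ is the group of periodic permutations of $\Z$. The proof uses no
topology, no Nielsen--Schreier theory, no result of \cite{BS} or
\cite{BSmodels}, and no property of $U$ except that it is countable and locally
finite.

An algebraic translation of \cite{BS} would still require a recursively chosen
tower of finite-index subgroups, with a new free basis and an equivariance check
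at each level. We instead use one basis of one subgroup of \emph{infinite}
index. The second arrow above is then given by a single formula, and the first
does not involve free groups. The argument also extends the theorem from $F_d$
to $A*\Z$ for every nontrivial group $A$ (Section~\ref{sec:products}).

\subsection*{Credit}
The ingredients are classical. The decomposition \eqref{eq:split} is the one
used in Magnus rewriting. Matching up free orbits of a finite group is the
device behind Hall's construction \cite{Hall}, and it is combined with finite
cyclic covers in \cite[Lemma~4]{BS}. We claim no novelty for
Lemma~\ref{lem:periodic} by itself: it belongs to the theory of diagonal limits
of symmetric groups, for which see Kroshko and Sushchansky \cite{KS}. See also
\cite{SS} for an embedding into permutations of bounded displacement. We prove
the lemma in full.

\section{The proof}

A permutation $\sigma$ of $\Z$ has \emph{period} $n\ge1$ if it commutes with
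translation by $n$:
\[
   \sigma(i+n)=\sigma(i)+n\qquad\text{for all }i\in\Z.
\]
A positive multiple of a period is a period. So any two periodic permutations
have a common period, and the periodic permutations form a group $P$.

\begin{lemma}\label{lem:comm}
The group $P$ embeds in $\Comm(F_2)$.
\end{lemma}

\begin{proof}
Let $F_2$ be free on $a,t$. Adding the redundant generators $a_i=t^iat^{-i}$
gives
\begin{equation}\label{eq:split}
   F_2=\langle\, t,\ a_i\ (i\in\Z)\mid ta_it^{-1}=a_{i+1}\,\rangle
      =N\rtimes\langle t\rangle ,
\end{equation}
where $N$ is free on the $a_i$. If $\sigma$ has period $n$, the automorphism
$a_i\mapsto a_{\sigma(i)}$ of $N$ commutes with conjugation by $t^n$. Hence
\[
   \sigma_n\colon\quad a_i\mapsto a_{\sigma(i)},\qquad t^n\mapsto t^n
\]
defines an automorphism of the index-$n$ subgroup $N\rtimes\langle t^n\rangle$.
If $m$ is another period, then $\sigma_n$ and $\sigma_m$ both restrict to
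$\sigma_{mn}$, so the class $[\sigma_n]\in\Comm(F_2)$ depends only on $\sigma$.
For a common period $n$ of $\sigma$ and $\tau$ we have
$(\sigma\tau)_n=\sigma_n\tau_n$. Thus $\sigma\mapsto[\sigma_n]$ is a
homomorphism.

If $[\sigma_n]=1$, then $\sigma_n$ is the identity on a finite-index subgroup.
For each $i$, this subgroup contains $a_i^r$ for some $r\ge1$. Then
$a_{\sigma(i)}^r=a_i^r$ in the free group $N$, so $\sigma(i)=i$.
\end{proof}

\begin{lemma}\label{lem:periodic}
Every countable locally finite group $L$ embeds in $P$.
\end{lemma}

\begin{proof}
Write $L$ as the union of finite subgroups $1=L_0\le L_1\le\cdots$. Call an
action on $\Z$ of a group of order $n$ \emph{good} if every element acts with
period $n$ and $\{1,\dots,n\}$ is an orbit. This orbit is then free, so the
action is faithful. The trivial action of $L_0$ is good. It suffices to extend
any good action of $L_k$ to a good action of $L_{k+1}$, since the union of the
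resulting actions embeds $L$ in $P$.

Let $n=|L_k|$ and $m=|L_{k+1}|$, so that $n$ divides $m$. The interval
$\{1,\dots,m\}$ consists of $m/n$ free $L_k$-orbits, which are translates of
$\{1,\dots,n\}$. Under left multiplication, $L_{k+1}$ also consists of $m/n$
free $L_k$-orbits, the cosets $L_kg$. Identify these two isomorphic $L_k$-sets.
Left multiplication becomes a transitive action of $L_{k+1}$ on $\{1,\dots,m\}$
extending that of $L_k$. Repeat it with period $m$:
\[
   g(i+qm)=g(i)+qm\qquad(g\in L_{k+1},\ 1\le i\le m,\ q\in\Z).
\]
This action is good. Its restriction to $L_k$ is the given action, because the
two agree on $\{1,\dots,m\}$ and both have period $m$.
\end{proof}

\begin{proof}[Proof of the Theorem]
The two lemmas give the case $d=2$. The commensurator is unchanged on passing
to a finite-index subgroup, and $F_d$ has finite index in $F_2$: eliminating
redundant generators as in \eqref{eq:split} shows that
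$N\rtimes\langle t^{d-1}\rangle$ is free on $a_1,\dots,a_{d-1},t^{d-1}$.
\end{proof}

\section{An example and an extension}\label{sec:products}

Nothing in this section is needed for the Theorem.

\begin{example}
Let $L_2=\langle g\rangle$ have order $4$ and let $L_1=\langle g^2\rangle$. In
the good action of $L_1$, the element $g^2$ acts as
$\cdots(1\;2)(3\;4)\cdots$. Identifying the integers $1,2,3,4$ with
$g^0,g^2,g,g^3$ makes $g$ act as $\cdots(1\;3\;2\;4)(5\;7\;6\;8)\cdots$. The
corresponding commensuration fixes $t^4$ and sends
$a_1\mapsto a_3\mapsto a_2\mapsto a_4\mapsto a_1$. Its square is a restriction
of the automorphism of $\langle a_1,a_2,t^2\rangle$ that swaps $a_1$ with $a_2$
and fixes $t^2$.
\end{example}

\begin{proposition}
For every nontrivial group $A$, the group $P$ embeds in $\Comm(A*\Z)$. Hence so
does every countable locally finite group.
\end{proposition}

\begin{proof}
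Let $t$ generate the factor $\Z$, and put $a_i=t^iat^{-i}$ for each $a\in A$.
As in \eqref{eq:split}, we have $A*\Z=N\rtimes\langle t\rangle$, where $N$ is
now the free product of the groups $t^iAt^{-i}$, $i\in\Z$. Exactly as in
Lemma~\ref{lem:comm}, the formulas $a_i\mapsto a_{\sigma(i)}$ (for all
$a\in A$) and $t^n\mapsto t^n$ define an automorphism $\sigma_n$ of
$N\rtimes\langle t^n\rangle$, and $\sigma\mapsto[\sigma_n]$ is a homomorphism
$P\to\Comm(A*\Z)$.

Suppose $[\sigma_n]=1$, and fix $a\in A\setminus\{1\}$. For each $i$, the map
$\sigma_n$ fixes some positive power of $a_ia_{i+1}$, say
\[
   (a_{\sigma(i)}a_{\sigma(i+1)})^r=(a_ia_{i+1})^r .
\]
Both sides are reduced words in the free product $N$. Comparing their first
letters gives $\sigma(i)=i$. The last assertion follows from
Lemma~\ref{lem:periodic}.
\end{proof}

\end{document}
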